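\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\DE}{D\mathcal E}
\newcommand{\cd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Optimal rates for Fokker-Planck equations with reaction]{Optimal rates of convergence for nonlinear Fokker-Planck equations with reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a class of nonlinear Fokker-Planck equations with reaction that are Hellinger-Kantorovich gradient flows. Kondratyev and Vorotnikov showed, under additional assumptions on the nonlinearity and on the solution, that the entropy decays exponentially at an unspecified rate depending on the data. We remove these assumptions and identify the rate. The entropy production controls the entropy with a factor that is linear in the mass. The only geometric input is the Poincar\'e inequality, which for the usual power entropies is also necessary. Every bounded weak solution with nonzero data converges to the equilibrium uniformly, at the rate given by the principal eigenvalue of the linearised problem, and we find the leading term of its asymptotics. Examples show that our ranges of exponents are optimal and that the remaining hypotheses cannot be dropped.
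\end{abstract}

\medskip
\textbf{MSC [2020] 26D10, 35B40, 35K65, 35Q84, 49Q22}

\section{Introduction}

\subsection{Setting}
Let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary and outer normal $\nu$. This paper concerns the long-time behaviour of nonnegative solutions of
\begin{equation}\label{eq:pde}
\partial_tu=-\Div(u\nabla f)+uf\ \text{ in }\Omega\times(0,\infty),\qquad
u\,\partial_\nu f=0\ \text{ on }\partial\Omega,\qquad u|_{t=0}=u^0,
\end{equation}
where $f=f(x,u)$. Throughout, $f$ satisfies the standing hypotheses of Kondratyev and Vorotnikov \cite{KV}:
\begin{gather}
f\in C^2(\overline\Omega\times(0,\infty)),\qquad f_u<0,\qquad f(x,0)>0>f(x,\infty)\quad(x\in\overline\Omega),\label{eq:f1}\\
uf,\ uf_x\in C(\overline\Omega\times[0,\infty)),\qquad (uf_x)|_{u=0}=0,\label{eq:f2}\\
|f|+u|f_u|+u|f_{xu}|\le F(u)\ \text{ for a.a. }u>0,\qquad F\in L^1_{\rm loc}[0,\infty).\label{eq:f3}
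\end{gather}
Here $f(x,0)$ and $f(x,\infty)$ denote limits, which may be infinite. By monotonicity and \eqref{eq:f3}, $uf$ vanishes at $u=0$. The main theorems of \cite{KV} require in addition the first or both of the conditions
\begin{gather}
f_x=0\text{ for large }u,\quad\text{or}\quad f(x,\infty)\equiv-\infty,\tag{L}\label{eq:L}\\
f_x=0\text{ for small }u,\quad\text{or}\quad f(x,0)\equiv+\infty.\tag{S}\label{eq:S}
\end{gather}
We assume neither.

The equilibrium is the positive function $m\in C^2(\overline\Omega)$ with $f(x,m(x))=0$. Three numbers govern the approach to it. The first two,
\[
\kappa_0=\inf_{x\in\overline\Omega}f(x,0),\qquad \kappa_\infty=\inf_{x\in\overline\Omega}|f(x,\infty)|,
\]
belong to $(0,\infty]$ and describe the growth of small densities and the decay of large ones. The equation $f(x,U(x,r))=r$ defines a positive function $U\in C^2(\overline\Omega\times(-\kappa_\infty,\kappa_0))$, decreasing in $r$, with $U(\cdot,0)=m$. The third number is
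\begin{equation}\label{eq:lambda}
\lambda=\min_{0\ne\phi\in H^1(\Omega)}\frac{\int_\Omega m(|\nabla\phi|^2+\phi^2)\cd x}{\int_\Omega\rho\phi^2\cd x}>0,
\qquad \rho(x)=-\frac1{f_u(x,m(x))}.
\end{equation}
Let $\lambda=\lambda_1<\lambda_2\le\dots$ be the Neumann eigenvalues of $-\Div(m\nabla\omega)+m\omega=\lambda_j\rho\omega$. The eigenfunctions $\omega_j\in C^1(\overline\Omega)$ are taken orthonormal in $L^2(\rho\cd x)$, with $\omega_1>0$ on $\overline\Omega$.

\begin{remark}
For $f=-\log(u/m)$ and for $f=(1-(u/m)^\alpha)/\alpha$, $\alpha>-1$, we have $\rho=m$, so $\lambda=1$ whatever $m$ and $\Omega$ are. For the logistic nonlinearity $f=m-u$, the number $\lambda$ lies between the minimum and the mean of $m$. This last $f$ violates \eqref{eq:S} unless $m$ is constant.
\end{remark}

Below, integrals with no indicated domain are over $\Omega$, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $Q_T=\Omega\times(0,T)$. The letters $c$ and $C$ denote positive constants, and $\asymp$ denotes a two-sided bound with such constants.

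\subsection{Entropy and rates of decay}
Following \cite{KV}, set
\[
E(x,u)=-\int_{m(x)}^uf(x,\xi)\cd\xi,\qquad \Phi(x,u)=-\int_0^u\xi f_u(x,\xi)\cd\xi .
\]
The functions $E$, $\Phi$ and $\Phi_x$ are continuous on $\overline\Omega\times[0,\infty)$. We call $u\in L^\infty_+(\Omega)$ \emph{admissible} if $\Phi(\cdot,u)\in H^1(\Omega)$. The flux $u\nabla f$ is then understood as
\[
J=-\nabla\big(\Phi(\cdot,u)\big)+\Phi_x+uf_x,
\]
and the \emph{entropy} and the \emph{entropy production} are
\[
\cE(u)=\int E(x,u)\cd x,\qquad \DE(u)=\int_{[u>0]}\Big(uf^2+\frac{|J|^2}u\Big)\cd x .
\]

\begin{definition}
Let $u^0\in L^\infty_+(\Omega)$. A nonnegative function $u$ is a \emph{weak solution} of \eqref{eq:pde} if, for every $T>0$, we have $u\in L^\infty(Q_T)$, $\Phi(\cdot,u)\in L^2(0,T;H^1(\Omega))$, and
\[
\iint_{Q_T}(u\,\partial_t\varphi+J\cdot\nabla\varphi+uf\varphi)\cd x\cd t+\int u^0\varphi(\cdot,0)\cd x=0
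\]
for all $\varphi\in C^1(\overline{Q_T})$ vanishing at $t=T$.
\end{definition}

For a weak solution, $\partial_tu\in L^2(0,T;H^1(\Omega)')$. We always take the representative that is weakly continuous in time with values in $L^2(\Omega)$. No entropy inequality is included in the definition.

\begin{theorem}[Entropy-entropy production inequalities]\label{th:eep}
\leavevmode
\begin{enumerate}
\item There is $C=C(f,\Omega)$ such that every admissible $u$ satisfies
\begin{equation}\label{eq:eep}
\min(\|u\|_1,1)\,\cE(u)\le C\,\DE(u).
\end{equation}
\item Let $0<\gamma\le2\lambda$ and $\gamma<\kappa_\infty$. There is $C=C(f,\Omega,\gamma)$ such that every admissible $u$ satisfies
\begin{equation}\label{eq:sharp}
\gamma\,\cE(u)\le\DE(u)+C\min\big(\cE(u)^{3/2},1\big).
\end{equation}
For admissible $u\le K$, this holds with $\gamma=2\lambda$ and $C=C(f,\Omega,K)$, whatever $\kappa_\infty$ is.
\end{enumerate}
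\end{theorem}

\begin{theorem}[Existence and boundedness]\label{th:ex}
Let $u^0\in L^\infty_+(\Omega)$ satisfy
\begin{equation}\label{eq:data}
\essinf_\Omega f(x,u^0(x))>-\kappa_\infty .
\end{equation}
Then \eqref{eq:pde} has a weak solution, and every weak solution is bounded on $\Omega\times(0,\infty)$.
\end{theorem}

If $f(x,\infty)$ is independent of $x$, and in particular under \eqref{eq:L}, all bounded data satisfy \eqref{eq:data}. Both parts of our main theorem then apply to all weak solutions with nonzero data.

\begin{theorem}[Convergence to equilibrium]\label{th:conv}
Let $u$ be any weak solution with $u^0\not\equiv0$. Put $\mu=\|\min(u^0,m)\|_1$ and let $0<\kappa<\kappa_0$.
\begin{enumerate}
\item If $0<\gamma\le2\lambda$ and $\gamma<\kappa_\infty$, then
\begin{equation}\label{eq:decay}
\cE(u(t))\le C\mu^{-\gamma/\kappa}\,\cE(u^0)\,e^{-\gamma t}\qquad(t\ge0),
\end{equation}
where $C=C(f,\Omega,\kappa,\gamma)$.
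\item If $u\le K$ on $\Omega\times(0,\infty)$, then \eqref{eq:decay} holds with $\gamma=2\lambda$, and
\begin{equation}\label{eq:unif}
\|u(t)-m\|_\infty\le C\mu^{-\lambda/\kappa}\,\cE(u^0)^{1/2}e^{-\lambda t}\qquad(t\ge1),
\end{equation}
both with $C=C(f,\Omega,\kappa,K)$. Moreover, there is $a\in\R$ such that, as $t\to\infty$,
\begin{equation}\label{eq:profile}
e^{\lambda t}(u(t)-m)\to a\rho\omega_1\ \text{ uniformly in }\Omega,\qquad e^{2\lambda t}\cE(u(t))\to a^2/2 .
\end{equation}
If $u^0\not\equiv m$ and either $u^0\le m$ or $u^0\ge m$, then $a\ne0$.
\end{enumerate}
\end{theorem}

Thus small initial mass delays the convergence by a time of order at most $\log(1/\mu)$, but does not affect its rate. The next result shows how little room these statements leave.

\begin{theorem}[Optimality]\label{th:opt}
\leavevmode
\begin{enumerate}
\item If $f$ and $f_x$ are bounded near $u=0$, then $\DE(u)/\cE(u)=O(\|u\|_1)$ along the constants $u\equiv\eps\to0$. So the linear factor in \eqref{eq:eep} is optimal.
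\item Inequality \eqref{eq:sharp} fails for $\gamma>2\lambda$. For $f=1-u$ and $\gamma=2\lambda$, the exponent $3/2$ cannot be increased.
\item Suppose that $\gamma>0$ and $\cE(u(t))\le C\mu^{-\sigma}\cE(u^0)e^{-\gamma t}$ for all weak solutions with nonzero data. Then $\gamma\le2\lambda$. If $f(x,\infty)\equiv-\kappa_\infty$ is finite, then $\gamma\le\kappa_\infty$. If $f(x,0)\equiv\kappa_0$ is finite, then $\sigma\ge\gamma/\kappa_0$. For suitable $f$, each of the last two inequalities is strict.
\item There are $f$ and bounded data, violating \eqref{eq:data}, for which no weak solution exists.
\item There are $f$ with $\kappa_\infty<2\lambda$ and an unbounded weak solution with $\cE(u(t))\ge ce^{-\kappa_\infty t}$ for large $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not address uniqueness, and Theorem~\ref{th:conv} does not need it. For particular unbounded $f$, the factor in \eqref{eq:eep} can be improved, and we do not determine its exact order. Nor do we determine the best $\sigma$ when $f(x,0)$ depends on $x$, a case excluded by \eqref{eq:S}.
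\end{remark}

Theorem~\ref{th:eep} is proved in Section~\ref{s:ineq}, and the other three theorems in Section~\ref{s:tech}.

\subsection{Motivation and background}
Equation \eqref{eq:pde} was proposed in statistical physics by Frank \cite{Frank}. In ecology, it describes a population that moves up the gradient of its fitness $f$, and $m$ is the ideal free distribution \cite{Cosner}. Formally, it is the gradient flow of $\cE$ for the Hellinger-Kantorovich distance \cite{KMV,CPSV,LMS}. In the logistic case, weak solutions were studied by Cosner and Winkler \cite{CW}, and exponential decay of the entropy was obtained in \cite{KMV}.

The closest earlier work is \cite{KV}. Under \eqref{eq:L}, its Theorem~1.8 gives $\cE\le C\,\DE$ on any set of functions whose mass is bounded below, with a constant found by contradiction. Its Theorem~1.9 gives existence under \eqref{eq:L} and \eqref{eq:S}. Its Theorem~1.13 gives $\cE(u(t))\le\cE(u^0)e^{-\gamma t}$ under \eqref{eq:L}, for those solutions that satisfy the entropy dissipation inequality and $\|u(t)\|_1\ge\mu$, with some $\gamma$ depending on $\mu$. Inequality \eqref{eq:eep} makes this rate explicit, $\gamma\ge c\mu$, and Theorem~\ref{th:conv} replaces it by the optimal one. For $f$ depending only on $u/m$, the same authors later gave a direct proof, treated other entropies, and obtained convergence in $L^p$ for $p<\infty$ \cite{KV2}. The rates there again depend on the data. All these arguments rest on the relative isoperimetric inequality.

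Mielke and Zhu \cite{MZ} studied $f=(1-(u/m)^\alpha)/\alpha$. They showed that $\cE\le C\,\DE$ holds on the whole cone of densities precisely when $\alpha\le-1/2$. For the Boltzmann entropy ($\alpha=0$), they derived exponential decay from a logarithmic Sobolev inequality. Theorem~\ref{th:iff} below gives the substitute inequality in the whole range $\alpha>-1/2$ and shows that it is equivalent to the Poincar\'e inequality. Rates for the mass-preserving variant of \eqref{eq:pde}, which is a different equation, can be found in \cite{KV3,LLN,CP}.

Several of our tools are borrowed. The separation of the near-vacuum region from the near-equilibrium one by level sets of $f$ comes from \cite{KV}. Recovering the spectral rate from an entropy inequality near equilibrium is familiar from fast diffusion \cite{BBDGV}. We also use the convexity argument of Alt and Luckhaus \cite{AL}, Maz'ya's truncation method \cite{Maz,BCLS}, and De Giorgi's iteration.

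\section{Dissipation inequalities}\label{s:ineq}

\subsection{Setting}
We begin with an inequality that involves no equation. In Theorems~\ref{th:gen} and~\ref{th:iff}, $\Omega\subset\R^d$ is an arbitrary open set, and $\pi$ is a probability measure on $\Omega$ with a positive continuous density. For $p\ge1$, we write the $p$-Poincar\'e inequality in the form
\begin{equation}\label{eq:P}
\iint|\phi(x)-\phi(y)|^p\cd\pi(x)\cd\pi(y)\le P\int|\nabla\phi|^p\cd\pi\qquad(\phi\in L^\infty\cap W^{1,p}_{\rm loc}(\Omega)).
\end{equation}

\begin{theorem}\label{th:gen}
Assume \eqref{eq:P}. Let $E,g,u\ge0$ be measurable functions on $\Omega$, let $\phi\in W^{1,p}_{\rm loc}(\Omega)$ take values in $[0,1]$, and let $A\subset[\phi=1]$ be measurable. Suppose that $I=\int(g+|\nabla\phi|^p)\cd\pi<\infty$ and that, for some $L\ge1$,
\begin{equation}\label{eq:h1}
E\le L(g+1_A),\qquad 1_{[\phi>0]}\le Lg+1_A .
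\end{equation}
Then
\begin{equation}\label{eq:g1}
\pi(\Omega\setminus A)\int E\cd\pi\le L(1+L+P)\,I .
\end{equation}
If, in addition,
\begin{equation}\label{eq:h2}
u\le L(g+1_{\Omega\setminus A}),
\end{equation}
then
\begin{equation}\label{eq:g2}
\min\Big(\int u\cd\pi,1\Big)\int E\cd\pi\le L^2(2+L+P)\,I .
\end{equation}
\end{theorem}

\subsection{Strategy and proof of Theorem~\ref{th:gen}}
In applications, $A$ is the near-vacuum region, the only place where $g$ fails to control $E$. The Poincar\'e inequality bounds the product of the measures of $A$ and its complement. If $A$ fills most of $\Omega$, the mass must either be small or be carried by values of $u$ at which $g$ is comparable to $u$ or larger.

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Restricting the double integral in \eqref{eq:P} to $A\times[\phi=0]$ gives $\pi(A)\pi([\phi=0])\le PI$. By \eqref{eq:h1}, $\pi([\phi>0]\setminus A)\le LI$. Hence
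\[
\pi(A)\,\pi(\Omega\setminus A)\le(L+P)I,\qquad\text{while}\qquad\int E\cd\pi\le LI+L\pi(A).
\]
These two bounds imply \eqref{eq:g1}. Under \eqref{eq:h2}, the mass $M=\int u\cd\pi$ is at most $LI+L\pi(\Omega\setminus A)$, so $M\pi(A)\le L(1+L+P)I$. Multiplying the bound for $\int E\cd\pi$ by $\min(M,1)$ gives \eqref{eq:g2}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:eep}}\label{ss:eep}
We return to the setting of the introduction. Let $u$ be admissible, and write $w=f(\cdot,u)$.

For $u>0$, the function $\Phi$ is $C^1$ and $\Phi_u>0$. Moreover,
\[
\Phi(\cdot,\max(u,\eps))=\max(\Phi(\cdot,u),\Phi(\cdot,\eps))\in H^1(\Omega).
\]
Composing with the inverse of $\Phi(x,\cdot)$, we get $\max(u,\eps)\in H^1(\Omega)$ for all $\eps>0$. Thus $\nabla w$ is defined a.e.\ on $[u>0]$, and there $J=u\nabla w$.

Fix $\beta\in(0,\kappa_0)$, and let $\zeta$ be Lipschitz, piecewise $C^1$, and constant on $[\beta,\infty]$. Replacing $u$ by $\max(u,\eps)$ with $\eps<\min U(\cdot,\beta)$ does not change $\zeta(w)$. Therefore
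\begin{equation}\label{eq:chain}
\zeta(w)\in H^1(\Omega),\qquad\nabla\zeta(w)=1_{[w<\beta]}\,\zeta'(w)\,J/u,\qquad|\nabla\zeta(w)|\le C|J| .
\end{equation}
Define the truncated production by
\[
g=uw\min(w,\beta),\qquad D_\beta(u)=\int g\cd x+\int_{[w<\beta]}u|\nabla w|^2\cd x ,
\]
where $g=0$ on $[u=0]$. Since $D_\beta\le\DE$, the following statement implies Theorem~\ref{th:eep}. We shall need this stronger form for weak solutions.

\begin{proposition}\label{pr:beta}
Theorem~\ref{th:eep} holds with $D_\beta$ in place of $\DE$, with constants depending also on $\beta$.
\end{proposition}

\begin{proof}
Choose $0<\delta<\min(\beta,\kappa_\infty)$ so small that
\begin{equation}\label{eq:delta}
U(x,r)\ge m(x)(1-|r|/\delta)\qquad(|r|\le\delta).
\end{equation}
We have $E(x,U(x,r))=-\int_0^rs\,U_r(x,s)\cd s$ and $U_r(\cdot,0)=-\rho$. So on $[|w|\le\delta]$,
\begin{equation}\label{eq:taylor}
u=m-\rho w+O(w^2),\qquad E=\tfrac12\rho w^2+O(|w|^3),\qquad u\asymp1,\qquad E\asymp g\asymp w^2 .
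\end{equation}
Monotonicity of $f$ gives
\begin{equation}\label{eq:far}
\begin{gathered}
E\ge c\ \text{ and }\ u\le g/\delta^2\quad\text{on }[|w|\ge\delta],\\
E\le C\quad\text{on }[w\ge0],\qquad |w|E\le uw^2=g\quad\text{on }[w\le0].
\end{gathered}
\end{equation}

\emph{Part (1).} Take $A=[w\ge\delta]$ and $\phi=\min((2w/\delta-1)^+,1)$. By \eqref{eq:taylor} and \eqref{eq:far}, conditions \eqref{eq:h1} and \eqref{eq:h2} hold with $L$ independent of $u$. Also $|\nabla\phi|^2\le C1_{[w<\beta]}u|\nabla w|^2$. Now apply \eqref{eq:g2} with $p=2$ and the normalised Lebesgue measure.

\emph{Part (2).} In both cases of the statement, $\gamma\le2\lambda$ and $w\le-\gamma$ on $[u>K]$. Indeed, in the first case we can take $K=\max U(\cdot,-\gamma)$, and in the second the set is empty. By \eqref{eq:far},
\begin{equation}\label{eq:crude}
\gamma E\le g+C\quad\text{in }\Omega .
\end{equation}
This time put $\phi=\int_0^w(1-|s|/\delta)^+\cd s$. Then $\phi=w+O(w^2)$ and $|w|\le2|\phi|$ on $[|w|\le\delta]$, while $|\phi|=\delta/2$ elsewhere. In particular, $\phi^2\le CE$. By \eqref{eq:delta},
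\[
m|\nabla\phi|^2\le1_{[w<\beta]}u|\nabla w|^2 .
\]
Using \eqref{eq:taylor} on $[|w|\le\delta]$ and \eqref{eq:crude} on its complement, we obtain
\[
\gamma E\le g+(\lambda\rho-m)\phi^2+C|\phi|^3\quad\text{in }\Omega.
\]
Integration gives
\begin{equation}\label{eq:Q}
\gamma\cE(u)\le D_\beta(u)-Q(\phi)+C\int|\phi|^3\cd x,
\end{equation}
where $Q(\phi)=\int\big(m|\nabla\phi|^2+m\phi^2-\lambda\rho\phi^2\big)\cd x$.

Write $\phi=b\omega_1+\psi$ with $\int\rho\psi\omega_1\cd x=0$. Then $|b|+\|\psi\|_2\le C\cE(u)^{1/2}$ and $\|\psi\|_\infty\le C$. Since $\lambda_2>\lambda$, we have $Q(\phi)=Q(\psi)\ge c\|\psi\|_{H^1}^2$. Recall the Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\int|\psi|^{2+4/d}\cd x\le C\|\psi\|_{H^1}^2\|\psi\|_2^{4/d}.
\end{equation}
As $\psi$ is bounded, $|\psi|^3\le\eps\psi^2+C_\eps|\psi|^{2+4/d}$ for every $\eps>0$. Consequently,
\[
\int|\phi|^3\cd x\le C\cE(u)^{3/2}+C\big(\eps+C_\eps\cE(u)^{2/d}\big)Q(\phi).
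\]
Fix $\eps$ small. If $\cE(u)$ is below a suitable threshold, the last term is absorbed by $-Q(\phi)$ in \eqref{eq:Q}, and the claim follows. Above that threshold, it follows from \eqref{eq:crude}.
\end{proof}

\subsection{Other specialisations}
\begin{remark}
Theorem~\ref{th:gen} contains the general inequality \cite[Theorem~2.1]{KV}. Under the hypotheses made there on $E,g,f$, for each small $\eps$ there are $r_1<r_2$ such that $f\le r_1$ where $E<\eps$ and $f\ge r_2$ where $u\le\eps$. Take $A=[u\le\eps]$ and $\phi=\min((f-r_1)^+/(r_2-r_1),1)$. Then \eqref{eq:h1} holds, and \eqref{eq:g1} gives
\[
\big|[u>\eps]\big|\int E\cd x\le C_\eps\int(g+u|\nabla f|^p)\cd x .
\]
Also $\int E\cd x\le C+C\int g\cd x$. So any sequence along which the inequality of \cite{KV} degenerates has bounded entropy and tends to zero in measure, which is their assertion. The isoperimetric inequality is here replaced by the weaker condition \eqref{eq:P}.
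\end{remark}

The Poincar\'e inequality cannot be weakened further. Let $\alpha>-1/2$, and put $f_\alpha(u)=(1-u^\alpha)/\alpha$, with $f_0(u)=-\log u$. Let $E_\alpha(u)=-\int_1^uf_\alpha(\xi)\cd\xi$. For a density $u\ge0$ with respect to $\pi$ such that $v=u^{\alpha+1/2}\in H^1_{\rm loc}(\Omega)$, the entropy production is
\[
D^{(\alpha)}(u)=\int\Big(uf_\alpha(u)^2+(\alpha+\tfrac12)^{-2}|\nabla v|^2\Big)\cd\pi .
\]

\begin{theorem}\label{th:iff}
Let $\alpha>-1/2$. The inequality
\begin{equation}\label{eq:iff}
\min\Big(\int u\cd\pi,1\Big)\int E_\alpha(u)\cd\pi\le C\,D^{(\alpha)}(u)
\end{equation}
holds for all such $u$, with some constant $C$, if and only if $\pi$ satisfies \eqref{eq:P} with $p=2$. In that case one can take $C=C_\alpha(1+P)$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:P}. Take $g=uf_\alpha(u)^2$, $A=[v\le1/4]$ and $\phi=\min((2-4v)^+,1)$. As in \eqref{eq:taylor} and \eqref{eq:far}, conditions \eqref{eq:h1} and \eqref{eq:h2} hold with $L=L(\alpha)$. So \eqref{eq:g2} gives \eqref{eq:iff}.

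Conversely, assume \eqref{eq:iff}. Let $\phi\in H^1_{\rm loc}(\Omega)$ take values in $[0,1]$, with $\pi([\phi=0])\ge1/2$, and take $v=1-\phi$. The function $uf_\alpha(u)^2$ is bounded on $[0,1]$ and vanishes at both ends, while $E_\alpha(0)>0$. Hence, for some constant $B$,
\[
\pi([\phi=1])\le B\int|\nabla\phi|^2\cd\pi+B\,\pi([0<\phi<1]).
\]
Let $\psi\in H^1_{\rm loc}(\Omega)$ be bounded and nonnegative, with $\pi([\psi=0])\ge1/2$. For $q>1$ and $t>0$, insert $\phi=\min\big((\psi-t)^+/((q-1)t),1\big)$, and integrate with respect to $2t\cd t$. This gives
\[
q^{-2}\int\psi^2\cd\pi\le\frac{2B\log q}{(q-1)^2}\int|\nabla\psi|^2\cd\pi+B(1-q^{-2})\int\psi^2\cd\pi .
\]
For $q^2=1+1/(2B)$, the last term is half of the left-hand side. Thus $\int\psi^2\cd\pi\le C\int|\nabla\psi|^2\cd\pi$. Given any bounded function in $H^1_{\rm loc}(\Omega)$, subtract its median and apply this to the positive and negative parts. This proves \eqref{eq:P}.
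\end{proof}

\begin{remark}
In particular, the Boltzmann entropy obeys \eqref{eq:iff} for $\mathrm d\pi=e^{-x}\cd x$ on $(0,\infty)$, although this measure has no logarithmic Sobolev inequality. For this measure, the functions $v=\min((x-R)^+,1)$ with $R\to\infty$ show that the linear factor is optimal for every $\alpha>-1/2$.
\end{remark}

\section{Technicalities}\label{s:tech}

\subsection{Truncated entropies}
From now on $u$ is a weak solution and $w=f(\cdot,u)$.

\begin{lemma}\label{lem:conv}
Let $H$ and $H_u$ be continuous on $\overline\Omega\times[0,\infty)$, with $H$ convex in $u$. Suppose that $H_u(\cdot,u)\in L^2(0,T;H^1(\Omega))$, and put $\cH(t)=\int H(x,u(t))\cd x$. Then, for all $0\le s<t\le T$,
\[
\cH(t)-\cH(s)\le\int_s^t\!\!\int\big(J\cdot\nabla(H_u(\cdot,u))+uw\,H_u(\cdot,u)\big)\cd x\cd\tau .
\]
\end{lemma}

\begin{proof}
We argue as in \cite{AL}. Let $\tilde u(\tau)=u(\max(\tau,s))$ and $0<h<t-s$. By convexity,
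\[
H(x,u(\tau))-H(x,\tilde u(\tau-h))\le H_u(x,u(\tau))\,\big(u(\tau)-\tilde u(\tau-h)\big).
\]
Divide by $h$ and integrate over $\Omega\times(s,t)$. The left-hand side becomes $h^{-1}\int_{t-h}^t\cH\cd\tau-\cH(s)$. Its lower limit as $h\to0$ is at least $\cH(t)-\cH(s)$, by weak continuity of $u$ and weak lower semicontinuity of convex integrals. On the right, the difference quotients converge to $\partial_tu$ in $L^2(s,t;H^1(\Omega)')$. It remains to use the equation.
\end{proof}

Let $\zeta$ be nondecreasing and as in \eqref{eq:chain}, and let $H_u=-\zeta(f)$. Then Lemma~\ref{lem:conv} applies and gives
\begin{equation}\label{eq:ren}
\cH(t)+\int_s^t\!\!\int\big(u\zeta'(w)|\nabla w|^2+uw\zeta(w)\big)\cd x\cd\tau\le\cH(s)\qquad(0\le s\le t).
\end{equation}

\begin{lemma}\label{lem:order}
If $-\kappa_\infty<r\le0$ and $u^0\le U(\cdot,r)$, then $u(t)\le U(\cdot,r)$ for all $t$. If $u^0\ge m$, then $u(t)\ge m$ for all $t$.
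\end{lemma}

\begin{proof}
Use \eqref{eq:ren} with $\zeta(w)=\min(w-r,0)$ and $H(x,U(x,r))=0$. Then $w\zeta(w)\ge0$ and $H\ge0$, and $H$ vanishes exactly where $u\le U(\cdot,r)$. So $\cH(0)=0$ forces $\cH(t)=0$. For the second claim, take $\zeta(w)=\min(w^+,\beta)$ and $H(x,m(x))=0$.
\end{proof}

\subsection{Existence}
For $0<\eps\le1$, the function $f^\eps=f-\eps\log u$ satisfies \eqref{eq:f1}--\eqref{eq:f3}, \eqref{eq:L} and \eqref{eq:S}. Under these hypotheses, \cite[Theorem~1.9]{KV} provides a bounded weak solution for every $u^0\in L^\infty_+(\Omega)$. Denote it by $u^\eps$. Note that $\Phi^\eps=\Phi+\eps u$, $\Phi^\eps_x=\Phi_x$ and $f^\eps_x=f_x$.

\begin{lemma}\label{lem:comp}
Suppose that, for small $\eps$, the family $u^\eps$ is bounded in $L^\infty(Q_T)$ for every $T$. Then a sequence $u^{\eps_n}$ converges a.e.\ to a weak solution of \eqref{eq:pde}.
\end{lemma}

\begin{proof}
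Apply Lemma~\ref{lem:conv} to $u^\eps$ with $H_u=\Phi^\eps$. By Young's inequality, $\Phi^\eps(\cdot,u^\eps)$ is bounded in $L^2(0,T;H^1)$. Hence $\partial_tu^\eps$ is bounded in $L^2(0,T;(H^1)')$. By the Aubin-Lions lemma, along a sequence, $u^\eps\to u$ weakly* in $L^\infty(Q_T)$ and strongly in $L^2(0,T;(H^1)')$. Thus $\iint(u^\eps-u)\Phi^\eps(x,u^\eps)\to0$, and therefore
\[
\iint_{Q_T}(u^\eps-u)\big(\Phi(x,u^\eps)-\Phi(x,u)\big)\cd x\cd t\to0 .
\]
Since $\Phi$ is strictly increasing in $u$, a subsequence converges a.e. Then $\Phi^\eps(\cdot,u^\eps)\to\Phi(\cdot,u)$ weakly in $L^2(0,T;H^1)$, and the other terms of the weak formulation converge by dominated convergence. A diagonal argument in $T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Choose $r\in(-\kappa_\infty,0)$ strictly below the left-hand side of \eqref{eq:data}. By Lemma~\ref{lem:order}, every weak solution is bounded by $U(\cdot,r)$. For small $\eps$, we also have $f^\eps(\cdot,u^0)\ge r$. The same lemma, applied to $f^\eps$, gives $f^\eps(\cdot,u^\eps)\ge r$. Hence $u^\eps\le\max(1,U(\cdot,r))$, and Lemma~\ref{lem:comp} applies.
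\end{proof}

\subsection{Decay of the entropy}
Fix $\beta\in(\kappa,\kappa_0)$. We first show that a small mass grows exponentially, however it is distributed.

\begin{lemma}\label{lem:mass}
There is $c=c(f,\Omega,\kappa)$ such that $\|u(t)\|_1\ge c\min(1,\mu e^{\kappa t})$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $\eta(r)=\min(r^+/\beta,1)$ and
\[
\Gamma(x,u)=\int_0^u\eta(f(x,\xi))\cd\xi,\qquad G(t)=\int\Gamma(x,u(t))\cd x .
\]
We have $\min(u,U(x,\beta))\le\Gamma\le\min(u,m)$. So $G(0)\ge c\mu$ and $G(t)\le\|u(t)\|_1$. Inequality \eqref{eq:ren} with $\zeta=\eta$ and $H=-\Gamma$ gives
\[
G(t)\ge G(s)+\int_s^tR\cd\tau,\qquad R=\int\big(u\eta'(w)|\nabla w|^2+uw\eta(w)\big)\cd x\ge0 .
\]

Let $\psi=1-\eta(w)$. Where $w\ge\sqrt{\kappa\beta}$, we have $uw\eta(w)\ge\kappa u\ge\kappa\Gamma$. Elsewhere $\psi\ge1-\sqrt{\kappa/\beta}>0$. Since $\Gamma$ is bounded,
\[
\kappa\Gamma\le uw\eta(w)+C\psi^2,\qquad\text{and also}\qquad|\nabla\psi|^2\le Cu\eta'(w)|\nabla w|^2 .
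\]
On the set $S=[\psi\ne0]=[w<\beta]$, we have $\Gamma\ge\min U(\cdot,\beta)$, so $|S|\le CG$. H\"older's inequality and \eqref{eq:GN} yield
\[
\|\psi\|_2^2\le C|S|^{2/d}\|\psi\|_{H^1}^2\le CG^{2/d}\big(\|\psi\|_2^2+\|\nabla\psi\|_2^2\big).
\]
Hence there is $G_0=G_0(f,\Omega,\kappa)>0$ such that $R\ge\kappa G$ at almost all times at which $G\le G_0$.

If $G(t)\le G_0$, the monotonicity of $G$ now gives $G(t_2)\ge(1+\kappa(t_2-t_1))G(t_1)$ for $t_1<t_2\le t$. Iterating over fine partitions of $[0,t]$, we get $G(t)\ge e^{\kappa t}G(0)$. In all cases, $G(t)\ge\min(G_0,c\mu e^{\kappa t})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:decay} in both parts of Theorem~\ref{th:conv}]
Take $\zeta(w)=\min(w,\beta)$ and $H(x,m(x))=0$ in \eqref{eq:ren}. Then $H=E$ where $w\le\beta$, and $c\le H\le E\le C$ where $w>\beta$. Thus
\[
\cH(t)\le\cE(u(t))\le C\cH(t).
\]
By \eqref{eq:ren}, $\cH$ is nonincreasing and $\cH'\le-D_\beta(u)$ a.e.

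Let $t_*=\kappa^{-1}\log^+(1/\mu)$. For $t\ge t_*$, Lemma~\ref{lem:mass} gives $\|u(t)\|_1\ge c$. By Proposition~\ref{pr:beta}, for a.a.\ such $t$,
\[
\cH\le CD_\beta(u),\qquad\gamma\cH\le D_\beta(u)+C\min(\cH^{3/2},1).
\]
As long as $\cH>0$, these inequalities combine into
\[
\gamma\cH\le(1+\theta(\cH))D_\beta(u),\qquad\theta(y)=C\min(y^{1/2},y^{-1}).
\]
Put $\Lambda(y)=\log y+\int_0^y\theta(s)s^{-1}\cd s$. The function $\Lambda(\cH(t))$ is nonincreasing, and its derivative is at most $-\gamma$ for a.a.\ $t\ge t_*$. Hence $\Lambda(\cH(t))\le\Lambda(\cH(t_*))-\gamma(t-t_*)$. Since $\int_0^\infty\theta(s)s^{-1}\cd s<\infty$, we conclude that
\[
\cH(t)\le C\cH(0)e^{-\gamma(t-t_*)} .
\]
This bound is trivial if $t\le t_*$ or $\cH(t)=0$. Finally, $e^{\gamma t_*}\le C\mu^{-\gamma/\kappa}$ because $\mu\le\|m\|_1$.
\end{proof}

\subsection{Uniform convergence}
In this subsection $u\le K$, constants may depend on $K$, and $\delta$ is as in Section~\ref{ss:eep}. The next lemma and \eqref{eq:decay} prove \eqref{eq:unif}.

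\begin{lemma}\label{lem:DG}
For all $t_0\ge0$, we have $\|u(t_0+1)-m\|_\infty\le C\cE(u(t_0))^{1/2}$.
\end{lemma}

\begin{proof}
Fix a sign $\pm$. For $0\le k\le\delta/2$, put $z_k=(\min(\pm w,\delta)-k)^+$. Use \eqref{eq:ren} with $\zeta(w)=\pm z_k$ and $H(x,U(x,\pm k))=0$.

We claim that $H\asymp z_k^2$, uniformly in $k$. Both sides vanish where $\pm w\le k$. Where $k<\pm w\le\delta$, the claim follows from $|U_r|\asymp1$. Where $\pm w>\delta$, both sides are comparable to $1$, because $0\le u\le K$.

Moreover, $w\zeta(w)\ge0$, and $u\asymp1$ wherever $\zeta'(w)\ne0$. Therefore
\begin{equation}\label{eq:cacc}
\|z_k(t)\|_2^2+\int_s^t\|\nabla z_k\|_2^2\cd\tau\le C\|z_k(s)\|_2^2\qquad(0\le s\le t).
\end{equation}
The degeneracy of the equation has disappeared, and we can run De Giorgi's iteration. Given $0<k\le\delta/2$, set
\[
k_n=(1-2^{-n})k,\qquad t_n=t_0+1-2^{-n},\qquad Y_n=k^{-2}\int_{t_n}^{t_0+2}\|z_{k_n}\|_2^2\cd\tau .
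\]
Averaging \eqref{eq:cacc} over $s\in(t_n,t_{n+1})$ and using \eqref{eq:GN}, we get
\[
\int_{t_{n+1}}^{t_0+2}\!\!\int z_{k_n}^{2+4/d}\cd x\cd\tau\le(C2^nk^2Y_n)^{1+2/d}.
\]
Since $z_{k_{n+1}}^2\le(2^{n+1}/k)^{4/d}z_{k_n}^{2+4/d}$, it follows that $Y_{n+1}\le C^{n+1}Y_n^{1+2/d}$. Hence $Y_n\to0$ if $Y_0$ is below a threshold independent of $k$ and $t_0$ \cite[Chapter~II, Lemma~5.6]{LSU}.

By \eqref{eq:cacc} and $z_0^2\le CE$, we have $Y_0\le Ck^{-2}\cE(u(t_0))$. So $|w|\le k$ a.e.\ in $\Omega\times(t_0+1,t_0+2)$ whenever $C\cE(u(t_0))^{1/2}<k\le\delta/2$. Then $|u-m|\le Ck$ there, and also at time $t_0+1$ by weak continuity. This proves the lemma when $\cE(u(t_0))$ is small. Otherwise it follows from $u\le K$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:conv}]
For large $t$, \eqref{eq:unif} gives $|w|\le Ce^{-\lambda t}\le\delta$. From here on, constants may depend on the solution.

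\emph{Compactness.} We have
\[
-J=-uf_u\nabla(u-m)-u(f_x+f_u\nabla m).
\]
The functions $f_x+f_u\nabla m$ and $uf$ vanish at $u=m$, so they are $O(|u-m|)$. Hence, for large $t$, the bounded function $z=e^{\lambda t}(u-m)$ is a weak solution of
\[
\partial_tz=\Div(a_2\nabla z+a_1z)+a_0z
\]
with zero conormal flux. Here the coefficients are bounded and $a_2=-uf_u\ge c$. By the De Giorgi-Nash theorem for the conormal problem \cite[Chapter~VI]{Lieb}, bounded weak solutions of such an equation are H\"older continuous up to the lateral boundary, with bounds depending only on these data and on $\sup|z|$. So the functions $z(t)$, for large $t$, form a precompact set in $C(\overline\Omega)$.

\emph{Identification of the limit.} Put
\[
y_j(t)=\int(u-m)\omega_j\cd x,\qquad q(x,r)=\frac1{m(x)}\int_0^rU(x,s)\cd s .
\]
Since $U/m$ is $C^2$ and equals $1$ at $r=0$, we have $q=r+O(r^2)$ and $q_x=O(r^2)$. Writing $\bar q=q(\cdot,w)$, we find
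\[
u\nabla w=m\nabla\bar q+O(w^2),\qquad uw=m\bar q+O(w^2),\qquad\rho\bar q=-(u-m)+O(w^2).
\]
Test the equation with $\omega_j$ and use the eigenvalue equation:
\begin{equation}\label{eq:modes}
y_j'=\int m(\nabla\bar q\cdot\nabla\omega_j+\bar q\omega_j)\cd x+O(\|w\|_2^2)=-\lambda_jy_j+O(\|w\|_2^2).
\end{equation}
The error is $O(e^{-2\lambda t})$. Therefore $e^{\lambda t}y_1$ has a limit $a$, and $e^{\lambda t}y_j\to0$ for $j\ge2$. Thus $a\rho\omega_1$ is the only limit point of $z(t)$ in $C(\overline\Omega)$. This is the first assertion of \eqref{eq:profile}, and the second follows from \eqref{eq:taylor}.

\emph{Nonvanishing of $a$.} Suppose that $u^0-m$ has one sign and is not identically zero. By Lemma~\ref{lem:order}, the sign is preserved. Hence $N(t)=\|u(t)-m\|_1$ satisfies $|N'|=|\int uf\cd x|\le CN$, and $N$ never vanishes. Also $|y_1|\asymp N$. For large $t$, we get $\|w\|_2^2\le Ce^{-\lambda t}|y_1|$. By \eqref{eq:modes}, the derivative of $\log|e^{\lambda t}y_1|$ is $O(e^{-\lambda t})$, so $a\ne0$.
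\end{proof}

\subsection{Counterexamples}
We conclude by proving Theorem~\ref{th:opt}. We shall use the bounds
\[
E(x,u)\ge c_1u-c_2,\qquad E(x,u)\ge c_1\big(\tfrac34m(x)-u\big),
\]
which follow from convexity with suitable $c_1,c_2>0$, and the identity $\frac{\mathrm d}{\mathrm dt}\int u\cd x=\int uf\cd x$.

\begin{proof}[Proof of (1) and (2)]
For $u\equiv\eps$, we have $\DE(u)=\eps\int(f^2+|f_x|^2)\cd x$ and $\cE(u)\to\cE(0)>0$. This proves (1).

For $u=U(\cdot,\eps\omega_1)$, \eqref{eq:taylor} gives $\cE(u)=\eps^2/2+O(\eps^3)$ and $\DE(u)=\lambda\eps^2+O(\eps^3)$. So \eqref{eq:sharp} fails for $\gamma>2\lambda$. For $f=1-u$ and $u\equiv1-\eps$, we have $\lambda=1$ and $2\cE(u)-\DE(u)=|\Omega|\eps^3$.
\end{proof}

\begin{proof}[Proof of (3)]
All the data used here satisfy \eqref{eq:data}. The bound $\gamma\le2\lambda$ follows from \eqref{eq:profile} with $u^0=m/2$.

If $f(x,\infty)\equiv-\kappa_\infty$, take a large constant $u^0\equiv N$. Then $\mu=\|m\|_1$, $\cE(u^0)\le CN$, and $\|u(t)\|_1\ge|\Omega|Ne^{-\kappa_\infty t}$. Divide the assumed estimate by $N$ and let $N\to\infty$. We obtain $e^{-\kappa_\infty t}\le Ce^{-\gamma t}$ for all $t$, so $\gamma\le\kappa_\infty$.

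If $f(x,0)\equiv\kappa_0$, take $u^0=\eps m$. Then $\|u(t)\|_1\le\eps e^{\kappa_0t}\|m\|_1$. At time $t=\kappa_0^{-1}\log(1/(2\eps))$ we therefore have $\cE(u(t))\ge c$. Hence $c\le C\eps^{\gamma/\kappa_0-\sigma}$ for all small $\eps$, so $\sigma\ge\gamma/\kappa_0$.

For strictness, let $f=f(u)$, and consider spatially constant solutions. If $\int_0^1(\kappa_0-f(\xi))\xi^{-1}\cd\xi=\infty$, the time needed to pass from $\eps$ to $m/2$ exceeds $\kappa_0^{-1}\log(1/\eps)$ by an amount that tends to infinity as $\eps\to0$. This excludes $\sigma=\gamma/\kappa_0$. If $\int_1^\infty(\kappa_\infty+f(\xi))\xi^{-1}\cd\xi=\infty$, the time needed to pass from $N$ to $2m$ exceeds $\kappa_\infty^{-1}\log N$ by an amount that tends to infinity with $N$. This excludes $\gamma=\kappa_\infty$.
\end{proof}

\begin{proof}[Proof of (4)]
Let $\Omega=(0,1)$, $f=3e^{-u}-1-x$, and $u^0\equiv N$. Then $0\le\Phi\le3$ and $J=-\partial_x(\Phi(u))-u$. Since $f\ge-2$, a weak solution would satisfy $\int u\cd x\ge Ne^{-2t}$. Its first moment $X=\int xu\cd x$ would obey
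\[
X'=\int J\cd x+\int xuf\cd x\le3-Ne^{-2t}+1-X .
\]
As $X(0)=N/2$, this gives $eX(1)\le4(e-1)-N(1/2-1/e)$. The right-hand side is negative for large $N$, which is impossible.
\end{proof}

\begin{proof}[Proof of (5)]
Let $\Omega$ be the ball of radius $2$ in $\R^3$ centred at the origin. Choose a smooth $V$ with $1\le V\le3$ that equals $1+|x|^2$ on the unit ball and is constant near $\partial\Omega$. Put $f=3e^{1-u}-V(x)$. Then $\kappa_\infty=1$, $m=\log(3e/V)\ge1$ and $\rho=1/V$. So $\lambda\ge\min(m/\rho)\ge1$. Also $\Phi$ is independent of $x$, and $0\le\Phi\le3e$.

Take $u^0\equiv N\ge1$. The approximations $u^\eps$ lie in $L^2(0,T;H^1)$, because $\Phi^\eps_u\ge\eps$. Apply Lemma~\ref{lem:conv} with $H=u^p$, $p\ge2$, and integrate the drift term by parts. Since $u^pf^\eps\le3eu^p+1$, we obtain
\[
\|u^\eps(t)\|_p^p\le\|u^0\|_p^p+p\int_0^t\big(L\|u^\eps\|_p^p+|\Omega|\big)\cd\tau,\qquad L=3e+\|\Delta V\|_\infty .
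\]
Gronwall's lemma and the limit $p\to\infty$ give $u^\eps\le Ne^{Lt}$. By Lemma~\ref{lem:comp}, a weak solution $u$ exists.

Let $\chi\not\equiv0$ be smooth, supported in the unit ball, with $0\le\chi\le1$. Put $\varphi(x,t)=\chi(e^{2t}x)$ and $Y(t)=\int u\varphi\cd x$. We have $\partial_t\varphi=\nabla V\cdot\nabla\varphi$ and $\int|\Delta\varphi|\cd x=Ce^{-2t}$. On the support of $\varphi$, we have $f\ge-1-e^{-4t}$. Therefore
\[
Y'=\int\Phi(u)\Delta\varphi\cd x+\int uf\varphi\cd x\ge-Ce^{-2t}-(1+e^{-4t})Y,
\]
with $C$ independent of $N$. Integrating, we get $Y(t)\ge\frac12(Y(0)-2C)e^{-t}$, which is at least $e^{-t}$ if $N$ is large. Finally, for large $t$,
\[
\cE(u(t))\ge\int E\varphi\cd x\ge c_1Y(t)-Ce^{-6t}\ge ce^{-t}.
\]
Since $1<2\lambda$, part (2) of Theorem~\ref{th:conv} shows that $u$ is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.

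\bibitem{BCLS} D.~Bakry, T.~Coulhon, M.~Ledoux, and L.~Saloff-Coste. Sobolev inequalities in disguise. \emph{Indiana Univ. Math. J.}, 44:1033--1074, 1995.

\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo, and J.~L. V\'azquez. Asymptotics of the fast diffusion equation via entropy estimates. \emph{Arch. Ration. Mech. Anal.}, 191:347--385, 2009.

\bibitem{CPSV} L.~Chizat, G.~Peyr\'e, B.~Schmitzer, and F.-X. Vialard. An interpolating distance between optimal transport and Fisher-Rao metrics. \emph{Found. Comput. Math.}, 18:1--44, 2018.

\bibitem{Cosner} C.~Cosner. A dynamic model for the ideal-free distribution as a partial differential equation. \emph{Theor. Popul. Biol.}, 67:101--108, 2005.

\bibitem{CW} C.~Cosner and M.~Winkler. Well-posedness and qualitative properties of a dynamical model for the ideal free distribution. \emph{J. Math. Biol.}, 69:1343--1382, 2014.

\bibitem{CP} F.~R. Crucinio and S.~Pathiraja. Preservation of log-concavity and convergence of Wasserstein-Fisher-Rao gradient flows. arXiv:2609.18118, 2026.

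\bibitem{Frank} T.~D. Frank. Asymptotic properties of nonlinear diffusion, nonlinear drift-diffusion, and nonlinear reaction-diffusion equations. \emph{Ann. Phys.}, 13:461--469, 2004.

\bibitem{KMV} S.~Kondratyev, L.~Monsaingeon, and D.~Vorotnikov. A new optimal transport distance on the space of finite Radon measures. \emph{Adv. Differential Equations}, 21:1117--1164, 2016.

\bibitem{KV} S.~Kondratyev and D.~Vorotnikov. Nonlinear Fokker-Planck equations with reaction as gradient flows of the free energy. \emph{J. Funct. Anal.}, 278:108310, 2020. arXiv:1706.08957.

\bibitem{KV2} S.~Kondratyev and D.~Vorotnikov. Convex Sobolev inequalities related to unbalanced optimal transport. \emph{J. Differential Equations}, 268:3705--3724, 2020. arXiv:1904.04112.

\bibitem{KV3} S.~Kondratyev and D.~Vorotnikov. Spherical Hellinger-Kantorovich gradient flows. \emph{SIAM J. Math. Anal.}, 51:2053--2084, 2019.

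\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Lieb} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{LMS} M.~Liero, A.~Mielke, and G.~Savar\'e. Optimal entropy-transport problems and a new Hellinger-Kantorovich distance between positive measures. \emph{Invent. Math.}, 211:969--1117, 2018.

\bibitem{LLN} Y.~Lu, J.~Lu, and J.~Nolen. Accelerating Langevin sampling with birth-death. arXiv:1905.09863, 2019.

\bibitem{Maz} V.~G. Maz'ya. \emph{Sobolev Spaces}. Springer, 1985.

\bibitem{MZ} A.~Mielke and J.-J. Zhu. Hellinger-Kantorovich gradient flows: global exponential decay of entropy functionals. arXiv:2501.17049, 2025.

\end{thebibliography}
\end{document}
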